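\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\renewcommand{\div}{\operatorname{div}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}

\begin{document}

\title{A short proof of global existence for a Smoluchowski equation
coupled with Navier--Stokes equations in $2$D}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\underline{\bf Abstract}

{\sl We give a short proof of the global existence theorem of Constantin and
Masmoudi \cite{CoM} for the Smoluchowski--Navier--Stokes system in the plane.
The inertial term is absorbed by means of one heat kernel inequality, and this
replaces the Littlewood--Paley analysis and the local regularity theory used in
earlier proofs.}

\section{Introduction}

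A suspension of small particles in a viscous fluid can be modeled by a kinetic
equation for the particle distribution $f$, coupled with the Navier--Stokes
equations for the velocity $v$. The flow transports and reorients the
particles, which act back on it through a stress $\tau$. When the
configurations of a particle form a compact manifold, conservation of mass
keeps $\tau$ bounded. This just fails to make $v$ Lipschitz, and a Lipschitz
bound is what is needed to propagate the regularity of $f$ in space.

The coupling with the Stokes equations was treated by Constantin \cite{C05}, and
a planar model with time averaged transport by Constantin, Fefferman, Titi and
Zarnescu \cite{CFTZ}. Constantin and Masmoudi \cite{CoM} proved global existence
for the full planar system. Their proof combines an estimate with loss of
regularity and a theorem of Chemin and Masmoudi \cite{ChM} on the dyadic blocks
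of $\nabla v$. Growth estimates were obtained in \cite{MZZ}.

Two simpler proofs appeared later. Lei and Wang \cite{LW}, following \cite{LMZ},
avoid the loss of regularity. They still use the theorem of \cite{ChM}, together
with paraproduct and commutator estimates in H\"older spaces. Constantin and
Seregin \cite{CS} work on the torus with smoother data, and also obtain
uniqueness. They avoid paraproducts by first proving that $v$ is bounded, so that
$v\otimes v$ can be treated as a second bounded stress. That step rests on a
separate paper \cite{CS2}, which uses $L^p$ energy estimates and an iteration
on parabolic cylinders for the velocity and the pressure. Chupin \cite{Chu}
applies the same method to other models.

The point of this note is that no preliminary regularity theory for $v$ is
needed. In the Duhamel formula for $\int\|\nabla v\|_{L^\infty}dt$, the term
$v\otimes v$ contributes at most half of this same quantity plus
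$C\int\|v\|_{L^4}^4dt$, and the last integral is controlled by the energy. The
verification takes a few lines. We also construct the solution directly, so
that no local existence theorem for the coupled system is assumed.

\subsection{The model}

Let $(M,g)$ be a smooth compact Riemannian manifold of dimension $d$, without
boundary, and let $\nu>0$. The unknowns $v(t,x)$, $p(t,x)$ and $f(t,x,m)$, with
$x\in\RR^2$ and $m\in M$, satisfy
\begin{equation}\label{sys}
\left\{\begin{array}{l}
\p_tv+v\cdot\nabla v-\nu\Delta v+\nabla p=\div\tau[f],\qquad \div v=0,\\[1mm]
\p_tf+v\cdot\nabla f+\div_g\big(G(v,f)f\big)-\Delta_gf=0.
\end{array}\right.
\end{equation}
Operators without the subscript $g$ act in $x$, and repeated indices are summed.
The drift and the stress are
\begin{gather*}
G(v,f)=c^{ij}\p_jv_i+\nabla_gU[f],\qquad U[f](m)=\int_MK(m,q)f(q)\,dq,\\
\tau[f]=\int_M\gamma^{(1)}(m)f(m)\,dm
+\int_M\!\int_M\gamma^{(2)}(m_1,m_2)f(m_1)f(m_2)\,dm_1dm_2 .
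\end{gather*}
The vector fields $c^{ij}$ on $M$, the kernel $K$ and the matrices
$\gamma^{(1)},\gamma^{(2)}$ are smooth and independent of $(t,x)$. Integrals
over $M$ are read as dualities when $f$ is a distribution in $m$.

\subsection{Statement of the result}

\begin{theo}\label{main}
Let $r>2$, $\eps_0>0$ and $s>d/2$. Let $v_0\in W^{1+\eps_0,r}\cap L^2(\RR^2)$ be
divergence free, and let $f_0\in W^{1,r}(\RR^2;H^{-s}(M))$ satisfy $f_0\ge0$ and
$\int_Mf_0\,dm\in L^1\cap L^\infty(\RR^2)$. Then \eqref{sys} has a global
solution with these data such that $f\geq 0$ and, for all $0<T_0<T$ and $\eps>0$,
\begin{gather*}
v\in L^\infty(0,T;W^{1,r})\cap L^2(0,T;W^{2,r})\cap L^\infty(T_0,T;W^{2-\eps,r}),\\
f\in L^\infty(0,T;W^{1,r}(H^{-s})).
\end{gather*}
\end{theo}

This is Theorem 1.1 of \cite{CoM}, where $s>d/2+1$. The equations hold in the
sense of distributions. Both $v$ and $f$ are continuous in $(t,x)$, the latter
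with values in $H^{-s-1}(M)$, which gives meaning to the initial conditions.

The proof consists of two inequalities. If $y$ measures $\nabla v$ and
$\nabla f$ in $L^r$, then
\[
\int_0^t\|\nabla v\|_{L^\infty}\le C+C\int_0^t\log y,
\qquad
\log y(t)\le C+C\int_0^t\|\nabla v\|_{L^\infty},
\]
and the linear Gronwall lemma bounds $y$. The first inequality comes from
Section \ref{seclip}. The second is a routine estimate, proved in Section
\ref{secglob}.

Several ideas are borrowed. Integrating in time first, and absorbing part of the
nonlinearity on the left, go back to \cite{ChM}, where this is done for each
dyadic block (see also \cite[Lemma 3.1]{LMZ}). A logarithmic bound for
$\int\|\nabla v\|_{L^\infty}$ was proved with paraproducts in \cite{CFTZ}. The
heat kernel argument giving the logarithm for the stress is the one in
\cite{CS}. The particle estimate \eqref{N}, and its combination with maximal
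regularity, follow \cite{C05,CFTZ,CS}. The approximation by a time delay is in
the spirit of \cite{CKN}. The new step is to treat the inertial term by
inequality \eqref{Qv}.

\subsection{Preliminaries}

We write $\|\cdot\|_p$ for the norm of $L^p(\RR^2)$, $\PP$ for the Leray
projector, and $H^\infty=\bigcap_kH^k(\RR^2)$. Since $\eps_0$ and $\eps$ are
arbitrary, we may assume that both are less than $1$ and that $W^{a,r}$ denotes
the Bessel potential space. We use the Gagliardo--Nirenberg inequalities
\begin{equation}\label{GN}
\begin{gathered}
\|v\|_4^2\le C\|v\|_2\|\nabla v\|_2,\qquad
\|v\|_\infty^2\le C\|v\|_2\|\nabla v\|_\infty,\\
\|v\|_r+\|v\|_\infty\le C(\|v\|_2+\|\nabla v\|_r),
\end{gathered}
\end{equation}
the boundedness of $\PP$ on $L^r$, and the usual heat estimates
\begin{align}
\|\nabla^ke^{t\Delta}F\|_\infty&\le Ct^{-\frac k2-\frac1p}\|F\|_p
&&(k\ge0,\ 1\le p\le\infty,\ t>0),\label{heat}\\
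\|e^{\nu t\Delta}F\|_{W^{b,r}}&\le Ct^{-\frac{b-a}2}\|F\|_{W^{a,r}}
&&(a\le b,\ 0<t\le T).\label{smooth}
\end{align}
On the Fourier side one checks that
$e^{t\Delta}\PP=e^{t\Delta}+\int_t^\infty\nabla\div e^{h\Delta}\,dh$. Hence
\eqref{heat} gives, for $F\in L^2\cap L^p$,
\begin{equation}\label{oseen}
\|\nabla^ke^{t\Delta}\PP F\|_\infty\le Ct^{-\frac k2-\frac1p}\|F\|_p
\qquad(k\ge1,\ 1\le p\le\infty,\ t>0).
\end{equation}
We also need maximal regularity for the heat equation \cite[Chapter 7]{LR}: if
$\p_tw-\nu\Delta w=F$ and $w(0)=0$, then
\begin{equation}\label{maxreg}
\int_0^t\|\nabla^2w\|_r^2\le C(\nu,r)\int_0^t\|F\|_r^2 .
\end{equation}

On $M$, we denote by $|\phi|_a=\|(I-\Delta_g)^{a/2}\phi\|_{L^2(M)}$ the norm of
$H^a(M)$ and by $\langle\cdot,\cdot\rangle_a$ its scalar product. Fix an integer
$\ell\ge s+1$. For smooth functions $\phi$ and smooth vector fields $B$,
\begin{gather}
|\phi|_{-s}\le C\|\phi\|_{L^1(M)},\qquad
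|\div_g(B\phi)|_{-s-1}\le C\|B\|_{C^\ell}|\phi|_{-s},\label{M1}\\
|\langle\div_g(B\phi),\phi\rangle_{-s}|\le C_B|\phi|_{-s}^2.\label{M2}
\end{gather}
The bounds \eqref{M1} are dual to the embedding $H^s\subset C(M)$ and to the
boundedness of $B\cdot\nabla_g:H^{s+1}\to H^s$. For \eqref{M2}, put
$H=(I-\Delta_g)^{-s/2}$ and $D\phi=\div_g(B\phi)$. Then
\[
\langle D\phi,\phi\rangle_{-s}
=\frac12\int_M(\div_gB)(H\phi)^2\,dm+\int_M([H,D]\phi)\,H\phi\,dm ,
\]
and $[H,D]$ is a pseudodifferential operator of order $-s$, so it maps $H^{-s}$
to $L^2$ \cite{Tay}.

\section{A Lipschitz estimate}\label{seclip}

This section concerns the fluid alone. Its constants depend only on $\nu$, $r$
and $T$.

\begin{theo}\label{lip}
Let $r>2$, and let $v,\tau\in C([0,T];H^\infty)$ satisfy
\[
\p_tv-\nu\Delta v=\PP\div(\tau-v\otimes v),\qquad\div v=0 .
\]
Then, for $0\le t\le T$,
\[
\int_0^t\|\nabla v\|_\infty\le C\|\nabla v(0)\|_r
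+C\int_0^t\Big(1+\|v\|_4^4+\|\tau\|_\infty\log\big(e+\|\nabla\tau\|_r\big)\Big).
\]
\end{theo}

For a matrix field $\sigma\in H^\infty$ that does not depend on time, set
\[
Q(\sigma)=\int_0^T\|\nabla e^{\nu h\Delta}\PP\div\sigma\|_\infty\,dh .
\]
The theorem follows from the next lemma, whose proof is given afterwards.

\begin{lem}\label{lemQ}
For every vector field $v\in H^\infty$ and matrix field $\tau\in H^\infty$,
\begin{align}
Q(v\otimes v)&\le\tfrac12\|\nabla v\|_\infty+C\|v\|_4^4,\label{Qv}\\
Q(\tau)&\le C+C\|\tau\|_\infty\log\big(e+\|\nabla\tau\|_r\big).\label{Qtau}
\end{align}
\end{lem}

\noindent{\bf Proof of Theorem \ref{lip}.} By Duhamel's formula and \eqref{heat},
\[
\|\nabla v(t)\|_\infty\le Ct^{-1/r}\|\nabla v(0)\|_r
+\int_0^t\big\|\nabla e^{\nu(t-t')\Delta}\PP\div(\tau-v\otimes v)(t')\big\|_\infty dt'.
\]
Integrating in time and exchanging the two integrals, we get
\[
\int_0^t\|\nabla v\|_\infty\le C\|\nabla v(0)\|_r
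+\int_0^t\big(Q(\tau)+Q(v\otimes v)\big).
\]
Now apply Lemma \ref{lemQ} at each time, and move the finite quantity
$\frac12\int_0^t\|\nabla v\|_\infty$ to the left. \hfill$\square$

\medskip
\noindent{\bf Proof of Lemma \ref{lemQ}.} We cut the integral defining $Q$ at
$h=\delta$. For $h<\delta$ we apply \eqref{oseen} with $k=1$ to $\div\sigma$,
and for $h>\delta$ we apply it with $k=2$ to the columns of $\sigma$.

For $\sigma=v\otimes v$ with $v\ne0$, we use
$\|\div\sigma\|_4\le C\|v\|_4\|\nabla v\|_\infty$ and $\|\sigma\|_2=\|v\|_4^2$:
\begin{align*}
Q(v\otimes v)&\le C\|v\|_4\|\nabla v\|_\infty\int_0^\delta h^{-3/4}dh
+C\|v\|_4^2\int_\delta^\infty h^{-3/2}dh\\
&\le C_1\delta^{1/4}\|v\|_4\|\nabla v\|_\infty+C_1\delta^{-1/2}\|v\|_4^2 .
\end{align*}
The choice $\delta=(2C_1\|v\|_4)^{-4}$ gives \eqref{Qv}.

For $\sigma=\tau$ and $\delta\le T$, we use the exponents $r$ and $\infty$:
\begin{align*}
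Q(\tau)&\le C\|\nabla\tau\|_r\int_0^\delta h^{-\frac12-\frac1r}dh
+C\|\tau\|_\infty\int_\delta^T\frac{dh}h\\
&\le C\delta^{\frac{r-2}{2r}}\|\nabla\tau\|_r+C\|\tau\|_\infty\log\frac T\delta .
\end{align*}
The choice $\delta=T(e+\|\nabla\tau\|_r)^{-2r/(r-2)}$ gives \eqref{Qtau}.
\hfill$\square$

\section{Global existence}\label{secglob}

We now prove Theorem \ref{main}. We build smooth approximate solutions, bound
them by means of the two inequalities announced in the introduction, and pass
to the limit.

\paragraph{Approximate solutions.}
Let $0<\eta\le1$. Let $j_\eta\ge0$ be a standard mollifier in $x$, and let
$\chi\in C_c^\infty(\RR^2;[0,1])$ equal $1$ near the origin. The data
\[
v_0^\eta=j_\eta*v_0\in H^\infty,\qquad
f_0^\eta=\chi(\eta x)\,j_\eta*e^{\eta\Delta_g}f_0\in C_c^\infty(\RR^2\times M)
\]
satisfy the hypotheses of Theorem \ref{main} uniformly in $\eta$. They converge
to $v_0$ in $L^2$ and to $f_0$ in $L^r(H^{-s})$. A bar will denote a delay,
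$\bar f(t)=f(\max(t-\eta,0))$. With these data we solve
\begin{equation}\label{app}
\left\{\begin{array}{l}
\p_tv+v\cdot\nabla v-\nu\Delta v+\nabla p=\div\tau[\bar f],\qquad\div v=0,\\[1mm]
\p_tf+v\cdot\nabla f+\div_g\big(G(v,\bar f)f\big)-\Delta_gf=0,
\end{array}\right.
\end{equation}
successively on the intervals $I_n=[n\eta,(n+1)\eta]$, $n\geq 0$.

On $I_n$ the function $\bar f$ is already known, smooth and compactly supported.
The planar Navier--Stokes equations with divergence free data in $H^\infty$ and
a given force in $C^\infty(I_n;H^\infty)$ have a solution
$v\in C^\infty(I_n;H^\infty)$. This is the classical theorem of Leray and
Ladyzhenskaya \cite{Ler,Lad}, and we use no bound from it. Let $X(t,a)$ be the
flow of $v$, which preserves area. For $f(t,X(t,a),m)$, the second equation is
a linear parabolic equation on $M$, with smooth coefficients depending smoothly
on the parameter $a$. Its solution is smooth, nonnegative and compactly
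supported in $a$, and it conserves the integral over $M$.

Thus \eqref{app} has a global solution, continuous in time and smooth on each
$I_n$, with $f\ge0$. The density $\rho=\int_Mf\,dm$ is constant along the flow.

\paragraph{The first inequality.}
Fix $T>0$. From now on $t\le T$, and $C$ may depend on $T$, the data and the
parameters, but not on $\eta$. Write $\tau=\tau[\bar f]$, $U=U[\bar f]$,
$G=G(v,\bar f)$, and define
\begin{gather*}
N(t,x)^2=|\p_1f|_{-s}^2+|\p_2f|_{-s}^2,\qquad L(t)=1+\|\nabla v(t)\|_\infty,\\
y(t)=e+\sup_{t'\le t}\big(\|\nabla v(t')\|_r^2+\|N(t')\|_r^2\big).
\end{gather*}
Note that $\|\bar N(t)\|_r^2\le y(t)$. Since $\rho$ is transported,
$\|\rho\|_1+\|\rho\|_\infty\le C$. Using $f\ge0$, \eqref{M1} and the smoothness
of $K$, $\gamma^{(1)}$, $\gamma^{(2)}$, we obtain at every $(t,x)$
\begin{equation}\label{point}
\begin{gathered}
|f|_{-s}\le C\rho\le C,\qquad
|\tau|+\|\nabla_gU\|_{C^\ell(M)}\le C\bar\rho\le C,\\
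|\nabla\tau|+\|\nabla\nabla_gU\|_{C^\ell(M)}\le C\bar N .
\end{gathered}
\end{equation}
In particular $\|\tau\|_2+\|\tau\|_\infty\le C$ and $\|\nabla\tau\|_r^2\le Cy$.
The energy inequality
$\frac d{dt}\|v\|_2^2+\nu\|\nabla v\|_2^2\le\nu^{-1}\|\tau\|_2^2$ and
\eqref{GN} give
\begin{equation}\label{energy}
\sup_{t\le T}\|v\|_2+\int_0^T\|v\|_4^4\le C .
\end{equation}
Therefore, by Theorem \ref{lip},
\begin{equation}\label{first}
\int_0^tL\le C+C\int_0^t\log y .
\end{equation}

\paragraph{The second inequality.}
We have $\p_tv-\nu\Delta v=\PP F$ with $F=\div\tau-v\cdot\nabla v$. By
\eqref{GN} and \eqref{energy}, $\|v\|_\infty^2\le CL$, and so
$\|F\|_r^2\le CLy$. By \eqref{smooth},
$\|\nabla^2e^{\nu t\Delta}v_0^\eta\|_r^2\le Ct^{\eps_0-1}$, which is integrable.
Hence \eqref{maxreg} and the equation yield
\begin{equation}\label{v2}
\int_0^t\big(\|\nabla^2v\|_r^2+\|\p_tv\|_r^2\big)\le C+C\int_0^tLy .
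\end{equation}
For each component $z=\p_jv_i$, an integration by parts gives (with no summation)
\[
\frac1r\frac d{dt}\|z\|_r^r=-(r-1)\int|z|^{r-2}\,\p_jz\,\p_tv_i\,dx
\le(r-1)\|z\|_r^{r-2}\|\nabla^2v\|_r\|\p_tv\|_r .
\]
Thus $\frac d{dt}\|z\|_r^2\le C\|\nabla^2v\|_r\|\p_tv\|_r$, and by \eqref{v2}
\begin{equation}\label{v1}
\|\nabla v(t)\|_r^2\le C+C\int_0^tLy .
\end{equation}

For the particles, the derivative $\phi=\p_kf$ satisfies
\[
(\p_t+v\cdot\nabla)\phi-\Delta_g\phi
=-\p_kv\cdot\nabla f-\p_jv_i\div_g(c^{ij}\phi)
-\div_g\big(\phi\nabla_gU+f\,\p_kG\big).
\]
Take the $H^{-s}(M)$ product with $\phi$. The diffusion gives
$|\phi|_{1-s}^2-|\phi|_{-s}^2$. The first two terms on the right contribute at
most $C|\nabla v|N^2$, by \eqref{M2}. By \eqref{M1} and \eqref{point}, the last
term has $H^{-s-1}$ norm at most $C(N+|\nabla^2v|+\bar N)$. Hence
\[
\tfrac12(\p_t+v\cdot\nabla)|\phi|_{-s}^2+|\phi|_{1-s}^2
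\le CLN^2+C\big(N+|\nabla^2v|+\bar N\big)|\phi|_{1-s}.
\]
Young's inequality and a sum over $k$ give
\begin{equation}\label{N}
(\p_t+v\cdot\nabla)N^2\le C\big(LN^2+|\nabla^2v|^2+\bar N^2\big).
\end{equation}
We integrate \eqref{N} along the flow and take the $L^{r/2}$ norm in $a$. Since
the flow preserves area, Minkowski's inequality and \eqref{v2} yield
\[
\|N(t)\|_r^2\le C+C\int_0^t\big(Ly+\|\nabla^2v\|_r^2\big)\le C+C\int_0^tLy .
\]
Together with \eqref{v1}, this shows that $y(t)\le C+C\int_0^tLy$. By
Gronwall's lemma,
\begin{equation}\label{second}
\log y(t)\le C+C\int_0^tL .
\end{equation}

\paragraph{Uniform bounds.}
By \eqref{first} and \eqref{second}, $\log y(t)\le C+C\int_0^t\log y$.
Gronwall's lemma gives $y(T)\le C$, and then $\int_0^TL\le C$. In view of
\eqref{GN}, \eqref{point}, \eqref{energy} and \eqref{v2}, we have on $(0,T)$
\begin{equation}\label{unif}
\|v\|_{L^\infty(L^2\cap W^{1,r})}+\|v\|_{L^2(W^{2,r})}+\|\p_tv\|_{L^2(L^r)}
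+\|f\|_{L^\infty(W^{1,r}(H^{-s}))}\le C .
\end{equation}
In particular $\|v\|_\infty\le C$, so $\|F\|_r\le C$. Duhamel's formula and
\eqref{smooth} then give
\begin{equation}\label{gain}
\|v(t)\|_{W^{2-\eps,r}}\le C_\eps t^{\frac\eps2-1}
+C_\eps\int_0^t(t-t')^{\frac\eps2-1}dt'\le C_\eps t^{\frac\eps2-1}.
\end{equation}
Finally, the equation for $f$ gives $|\p_tf|_{-s-2}\le C(N+|\nabla v|+\rho)$, so
that $\p_tf$ is bounded in $L^\infty(0,T;L^r(H^{-s-2}))$.

\paragraph{Passage to the limit.}
We restore the index $\eta$ and use the Aubin--Lions lemma in the following
form \cite[Corollary 4]{Sim}. Let $E_0\subset E\subset E_1$ be Banach spaces, with
the first embedding compact. Then a family that is bounded in $L^\infty(0,T;E_0)$,
and whose time derivatives are bounded in $L^2(0,T;E_1)$, is relatively compact
in $C([0,T];E)$.

Let $\Omega\subset\RR^2$ be a disc. Since $r>2$, the theorems of Morrey, Rellich
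and Ascoli show that $W^{1,r}(\Omega)\subset C(\overline\Omega)$ and
$W^{1,r}(\Omega;H^{-s})\subset C(\overline\Omega;H^{-s-1})$ are compact
embeddings. A diagonal argument provides a sequence $\eta\to0$ along which
\[
v^\eta\to v,\qquad f^\eta\to f\ \text{ in }H^{-s-1}(M),
\]
locally uniformly on $[0,\infty)\times\RR^2$. The limit is continuous, takes the
initial values $(v_0,f_0)$, and satisfies $f\ge0$ and $\div v=0$. The bounds
\eqref{unif} and \eqref{gain} hold for it by weak-$*$ lower semicontinuity.

Since $f$ is continuous, $\bar f^\eta$ also converges locally uniformly to $f$.
As the kernels are smooth, $\tau[\bar f^\eta]\to\tau[f]$ and, in every $C^k(M)$,
$U[\bar f^\eta]\to U[f]$, locally uniformly in $(t,x)$. In the weak form of
\eqref{app}, each nonlinear term is therefore a product of locally uniformly
convergent factors and at most one factor $\nabla v^\eta$, which converges weakly
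in $L^r_{loc}$. The pressures
$p^\eta=\Delta^{-1}\div\div(\tau[\bar f^\eta]-v^\eta\otimes v^\eta)$ are bounded
in $L^\infty(0,T;L^2)$ for every $T$, so they converge weakly-$*$ along a
subsequence. Hence the limit solves \eqref{sys}, and Theorem \ref{main} is
proved. \hfill$\square$

\begin{thebibliography}{99}

\bibitem{CKN} L.~Caffarelli, R.~Kohn and L.~Nirenberg.
Partial regularity of suitable weak solutions of the Navier--Stokes equations.
{\em Comm. Pure Appl. Math.}, 35:771--831, 1982.

\bibitem{ChM} J.-Y.~Chemin and N.~Masmoudi.
About lifespan of regular solutions of equations related to viscoelastic fluids.
{\em SIAM J. Math. Anal.}, 33:84--112, 2001.

\bibitem{Chu} L.~Chupin.
Global existence results for some viscoelastic models with an integral
constitutive law. arXiv:1311.7569.

\bibitem{C05} P.~Constantin.
Nonlinear Fokker--Planck Navier--Stokes systems.
{\em Commun. Math. Sci.}, 3:531--544, 2005.

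\bibitem{CFTZ} P.~Constantin, C.~Fefferman, E.~S.~Titi and A.~Zarnescu.
Regularity of coupled two-dimensional nonlinear Fokker--Planck and
Navier--Stokes systems. {\em Comm. Math. Phys.}, 270:789--811, 2007.

\bibitem{CoM} P.~Constantin and N.~Masmoudi.
Global well-posedness for a Smoluchowski equation coupled with Navier--Stokes
equations in 2D. {\em Comm. Math. Phys.}, 278:179--191, 2008.

\bibitem{CS} P.~Constantin and G.~Seregin.
Global regularity of solutions of coupled Navier--Stokes equations and nonlinear
Fokker Planck equations. arXiv:0901.4462.

\bibitem{CS2} P.~Constantin and G.~Seregin.
H\"older continuity of solutions of 2D Navier--Stokes equations with singular
forcing. arXiv:0901.3508.

\bibitem{Lad} O.~A.~Ladyzhenskaya.
{\em The Mathematical Theory of Viscous Incompressible Flow}.
Second edition, Gordon and Breach, 1969.

\bibitem{LMZ} Z.~Lei, N.~Masmoudi and Y.~Zhou.
Remarks on the blowup criteria for Oldroyd models. arXiv:0907.2745.

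\bibitem{LW} Z.~Lei and Y.~Wang.
Global solutions for micro-macro models of polymeric fluids. arXiv:1203.2700.

\bibitem{LR} P.~G.~Lemari\'e-Rieusset.
{\em Recent Developments in the Navier--Stokes Problem}.
Chapman \& Hall/CRC, 2002.

\bibitem{Ler} J.~Leray.
\'Etude de diverses \'equations int\'egrales non lin\'eaires et de quelques
probl\`emes que pose l'hydrodynamique.
{\em J. Math. Pures Appl.}, 12:1--82, 1933.

\bibitem{MZZ} N.~Masmoudi, P.~Zhang and Z.~Zhang.
Global well-posedness for 2D polymeric fluid models and growth estimate.
{\em Physica D}, 237:1663--1675, 2008.

\bibitem{Sim} J.~Simon.
Compact sets in the space $L^p(0,T;B)$.
{\em Ann. Mat. Pura Appl.}, 146:65--96, 1987.

\bibitem{Tay} M.~E.~Taylor.
{\em Pseudodifferential Operators}. Princeton University Press, 1981.

\end{thebibliography}

\end{document}
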